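\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{On the inversion of low-sampling-rate Kramers-Moyal coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite-time Kramers-Moyal coefficients of a Langevin equation can be
computed for any sampling interval. We ask whether this computation can be
reversed. For nonlinear polynomial drifts with additive noise it can: the
first coefficient alone, at one interval of any length, fixes both the drift
and the noise intensity. In general it cannot. For every sampling interval
and every $m$ we construct $m$ different stationary processes, with smooth
bounded coefficients and nondegenerate noise, whose first two finite-time
coefficients coincide exactly at every point.
\end{abstract}

\maketitle

\section{Introduction}

A fluctuating macroscopic observable is often modeled by an It\^o-Langevin
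equation,
\begin{equation}
dx=D_1(x)\,dt+\sqrt{2D_2(x)}\,dW_t , \label{sde}
\end{equation}
where $W_t$ is a Wiener process. Much of the appeal of this description is
that the drift $D_1$ and the noise intensity $D_2$ can be read from the
conditional moments of the increments of a time series~\cite{risken}. This
requires vanishingly short increments. A record sampled at intervals $\tau$
provides instead the finite-time Kramers-Moyal (KM) coefficients
\begin{equation}
\tilde D_k(x_0,\tau)=\frac{1}{k!\,\tau}\,\langle[x(\tau)-x_0]^k\rangle ,
\label{km}
\end{equation}
where the average is conditioned on $x(0)=x_0$.

The passage from $(D_1,D_2)$ to $\tilde D_k$ is well understood. Extending
Ref.~\cite{riera}, Anteneodo and Duarte Queir\'os~\cite{source} obtained exact
expressions for linear drift with quadratic noise intensity, and weak-noise
expressions for a cubic drift. They proposed to identify a process by
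comparing such expressions with the measured coefficients. They also noted
that strong noise and slow sampling lead to similar coefficients, which
obstructs the identification. For general processes the $\tilde D_k$ follow
from the adjoint Fokker-Planck equation~\cite{lade}, and short-time expansions
are available to any order~\cite{gorjao}. Honisch and Friedrich~\cite{honisch}
turned the adjoint equation into a fit of $D_1$ and $D_2$, with or without a
parametric form, to the measured $\tilde D_1$ and $\tilde D_2$ (see also
Ref.~\cite{callaham}). At low sampling rates they found it best to use a
single value of $\tau$.

Such a fit presupposes that $\tilde D_1$ and $\tilde D_2$ at one $\tau$
determine the process. To our knowledge this has been neither proved nor
disproved. Uniqueness is known from richer data, namely the whole transition
density at one $\tau$~\cite{hst,ghr} or, for piecewise analytic coefficients,
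the first two conditional moments at all small times~\cite{cristofol}. In the
theory of parabolic equations, a single unknown coefficient has been recovered
from a final state under monotonicity
conditions~\cite{isakov,prilepko,cen} or at large times~\cite{triki}, and
counterexamples are known for the linear problem of recovering a source
term~\cite{kostin}.

Here we answer the question. After a short treatment of the linear case, we
show that within the class of nonlinear polynomial drifts with additive noise,
$\tilde D_1$ alone determines the process. This extends the identification
proposed in Ref.~\cite{source} from the weakly noisy cubic drift to every
degree, noise intensity and sampling interval. Our main result is that
uniqueness fails for general smooth coefficients: arbitrarily many stationary
processes can share $\tilde D_1$ and $\tilde D_2$ exactly.

\section{Conditional moments}

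Let $L=D_1\partial_x+D_2\partial_{xx}$ be the adjoint Fokker-Planck operator.
The conditional moments $u_k(t,x_0)=\langle x(t)^k\rangle$ obey
\begin{equation}
\partial_tu_k=Lu_k,\qquad u_k(0,x)=x^k .
\end{equation}
By Eq.~(\ref{km}), knowing $\tilde D_1$ is the same as knowing
$u_1(\tau,\cdot)$, and knowing both $\tilde D_1$ and $\tilde D_2$ is the same
as knowing $u_1(\tau,\cdot)$ and $u_2(\tau,\cdot)$.

We call a nonexplosive process stationary if it has an invariant probability
density. The operator $L$ is then self-adjoint and nonpositive in the space of
functions that are square integrable for this density. Below, $K$ and $c$
denote positive constants whose values may change from line to line.

\section{Linear drift}

The expressions of Ref.~\cite{source} have a simple converse, which follows
from the spectral argument of Ref.~\cite{hst}. Consider any stationary process
with finite fourth moment. Suppose that, at one $\tau$, $\tilde D_1$ and
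$\tilde D_2$ are polynomials of degrees at most one and two. Then
$e^{\tau L}$ preserves the polynomials of degree at most one, and those of
degree at most two. Both spaces are therefore spanned by eigenfunctions of
$e^{\tau L}$, and on them $L=\tau^{-1}\ln e^{\tau L}$. Since $Lx=D_1$ and
$Lx^2=2xD_1+2D_2$, the drift is linear and the noise intensity is at most
quadratic.

With the origin at the zero of $\tilde D_1$, write $D_1=-ax$ and
$D_2=Ax^2+Bx+C$. Then $u_1=e^{-a\tau}x_0$ and
\begin{equation}
u_2=e^{-2(a-A)\tau}x_0^2
+2\int_0^\tau e^{-2(a-A)(\tau-t)}\left(Be^{-at}x_0+C\right)dt ,
\end{equation}
from which $a$, $A$, $B$ and $C$ are obtained in turn.

\section{Nonlinear drift with additive noise}

Let $D_2=C>0$ and $D_1=-CV'$, where $V$ is a real polynomial of even degree
$d\ge2$ with positive leading coefficient and $V(0)=0$. This is the general
stationary process with polynomial drift and additive noise. The cubic drift
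has $d=4$.

\medskip\noindent
\textbf{Result 1.} \emph{Suppose that two such processes have the same
$\tilde D_1(x_0,\tau)$ for one $\tau>0$ and all $x_0$ in an interval. If one
of them has $d\ge4$, they have the same $D_1$ and the same $C$.}
\medskip

We will read $V$ from the growth of $u_1(\tau,x)$ at complex $x$. Take
$d\ge4$, and let $\phi_k$ be the eigenfunctions,
\begin{equation}
\phi_k''-V'\phi_k'=-\lambda_k\phi_k,\qquad 0=\lambda_0<\lambda_1<\cdots ,
\label{eig}
\end{equation}
normalized with weight $e^{-V}$. The associated Schr\"odinger potential
$V'^2/4-V''/2$ exceeds $x^2-K$, so $\lambda_k\ge k-K$. With $T=C\tau$,
\begin{equation}
u(x)\equiv u_1(\tau,x)=\sum_kc_k\,e^{-\lambda_kT}\phi_k(x), \label{series}
\end{equation}
where the $c_k$ are bounded and $c_k\ne0$ for some $k\ge1$. In this section
$\lambda\ge\lambda_1$, and constants do not depend on $\lambda$ or $k$.

Solutions of $f''\pm V'f'+\lambda f=0$ are entire. By Gronwall's inequality,
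$|f|+|f'|/\sqrt\lambda$ changes along a radial segment in $|x|\le R$ by at
most the factor
\begin{equation}
\exp\left[\sqrt\lambda\,R+K(1+R^d)\right]. \label{gron}
\end{equation}
For $k\ge1$, the $L^2(-1,1)$ norms of $\phi_k,\phi_k',\phi_k''$ are at most
$K\lambda_k$, and hence $|\phi_k(0)|+|\phi_k'(0)|\le K\lambda_k$. Using
$\sqrt\lambda R\le\lambda T/2+R^2/(2T)$, we see that Eq.~(\ref{series})
defines an entire function, with
\begin{equation}
|u'(x)|\le K\exp(K|x|^d). \label{order}
\end{equation}
In particular, the values of $u$ on an interval determine it everywhere.

\subsubsection{Solutions along complex rays}

Fix a ray $x=re^{i\vartheta}$ with $\cos(d\vartheta)\ne0$. We claim that
$f''\pm V'f'+\lambda f=0$ has a solution $f_\pm$ such that, on this ray,
\begin{equation}
f_\pm\to1,\qquad f_\pm'\to0,\qquad
\sup_{r\ge0}\,(|f_\pm|+|f_\pm'|)\le\exp(K\lambda^{2/3}). \label{fpm}
\end{equation}

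The logarithmic derivative $z=f'/f$ must satisfy
$z'\pm V'z=-\lambda-z^2$. For $r\ge R$ we solve this equation in the form
\begin{equation}
z(x)=-\int_{x_*}^xe^{\pm[V(x')-V(x)]}\,[\lambda+z(x')^2]\,dx' . \label{ric}
\end{equation}
Here $x_*=Re^{i\vartheta}$ if $\pm\mathrm{Re}\,V\to+\infty$ on the ray, and
$x_*=\infty\,e^{i\vartheta}$ otherwise. For large $r$ we have
$|\partial_r\mathrm{Re}\,V|\ge cr^{d-1}$, so the integral of the modulus of
the exponential is at most $K_0r^{1-d}$. Choose $R=K_1\lambda^{1/(2d-2)}$,
with $K_1$ so large that this bound holds and
$K_0^2\lambda R^{2-2d}\le1/8$. The right side of Eq.~(\ref{ric}) then maps the
set $|z|\le2K_0\lambda r^{1-d}$ into itself, and it contracts the supremum
norm by a factor $1/2$.

For its fixed point put $f_\pm=\exp(-\int_x^\infty z)$. The integral is
bounded by $K\lambda R^{2-d}\le K\lambda^{d/(2d-2)}$, and $d/(2d-2)\le2/3$.
This proves Eq.~(\ref{fpm}) for $r\ge R$. The exponent in Eq.~(\ref{gron}) has
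the same order in $\lambda$, which extends the bound to $r\le R$.

Both $f_-$ and $g=-e^Vf_+'/\lambda$ solve Eq.~(\ref{eig}) when
$\lambda=\lambda_k$, and $g'=e^Vf_+$. Their weighted Wronskian
$e^{-V}(f_-g'-f_-'g)=f_-f_++f_-'f_+'/\lambda$ is constant, and it equals $1$
by Eq.~(\ref{fpm}). Evaluating Wronskians at the origin, we obtain
\begin{equation}
\phi_k=\alpha_kf_{-,k}+\beta_kg_k,\qquad
|\alpha_k|+|\beta_k|\le\exp(K\lambda_k^{2/3}). \label{split}
\end{equation}

\subsubsection{Growth of the conditional mean}

Insert Eq.~(\ref{split}) into Eq.~(\ref{series}). On the ray,
\begin{equation}
u'=O(1)+e^VY_0,\qquad
Y_j(x)=\sum_{k\ge1}c_k\beta_k(-\lambda_k)^je^{-\lambda_kT}f_{+,k}(x).
\end{equation}
These series converge uniformly on the ray, so $Y_j\to h^{(j)}(T)$, where
$h(t)=\sum_{k\ge1}c_k\beta_ke^{-\lambda_kt}$ is analytic for $t>0$. Moreover
$(e^VY_j')'=e^VY_{j+1}$.

Now let $\cos(d\vartheta)>0$. If every $c_k\beta_k$ vanishes, $u'$ is bounded
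on the ray. Otherwise $h\not\equiv0$, and $h$ vanishes at $T$ to some finite
order $\nu\ge0$. If $Y_{j+1}\sim b\,x^{-q}$ with $b\ne0$ and $q\ge0$,
integration by parts gives $Y_j'\sim b\,x^{-q}/V'$. For $j<\nu$ we also have
$Y_j\to0$, so that $Y_j\sim b'x^{-q-d+2}$ with $b'\neq0$. Descending from
$Y_\nu$, which has a nonzero limit, we find
\begin{equation}
u'(x)\sim b\,x^{-\nu(d-2)}e^{V(x)},\qquad b\ne0. \label{growth}
\end{equation}

This second alternative occurs on at least one ray. To see it, fix $k\ge1$
with $c_k\ne0$. By Eqs.~(\ref{fpm}) and (\ref{split}), $\phi_k$ is bounded on
each ray with $\cos(d\vartheta)<0$. If $\beta_k$ vanished on all rays with
$\cos(d\vartheta)>0$, then $\phi_k$ would be bounded on all but finitely many
rays. It has finite order, so the Phragm\'en-Lindel\"of and Liouville theorems
would make it constant, contrary to $\lambda_k>0$.

By Eqs.~(\ref{order}) and (\ref{growth}), the order of the entire function
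$u'$ is exactly $d$. For $d=2$, $u'$ is constant. Hence a second process
$(\hat V,\hat C)$ with the same $u$ has the same degree $d$. On a ray where
Eq.~(\ref{growth}) holds, $u'$ is unbounded, so the same formula holds with
$\hat V$ and some $\hat b,\hat\nu$. Thus the polynomial $V-\hat V$ is
$O(\ln r)$ on the ray, and $V=\hat V$. Finally, Eq.~(\ref{series}) gives
$e^{-\lambda_kC\tau}=e^{-\lambda_k\hat C\tau}$ for some $k\ge1$, so
$C=\hat C$. This proves Result 1.

\section{Nonlinear drift with multiplicative noise}

\noindent
\textbf{Result 2.} \emph{For every $\tau>0$ and every $m\geq2$ there are $m$
different pairs $(D_1,D_2)$ of bounded $C^\infty$ functions on the real line,
with $\inf D_2>0$ and exponentially decaying stationary densities, that give
the same functions $\tilde D_1(\cdot,\tau)$ and $\tilde D_2(\cdot,\tau)$.}
\medskip

We first find an ambiguity in the relaxation rate of a linear filter. We
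realize it in a finite hopping chain, and then in an infinite confined chain.
Finally we replace the sites by narrow wells. A mere approximation of the
chains would spoil the equality of the data, so the wells will be adjusted to
make the equality exact at every starting point.

\subsubsection{An ambiguous relaxation rate}

Let $S$ be a polynomial with nonnegative coefficients and $S(0)=1$, and put
$\Sigma(t)=\int_0^tS$. For $v>0$ define the filter
$(A_vf)(t)=\int_0^tve^{-v(t-s)}f(s)\,ds$, and let
\begin{equation}
\Phi_1(v)=(A_v\Sigma)(\tau),\qquad
\Phi_2(v,v')=(A_vA_{v'}\Sigma)(\tau),\qquad
R(v)=\frac{\Phi_2(v,v)}{\Phi_1(v)} .
\end{equation}
The function $\Phi_2$ is symmetric, and $R(v)\to1$ as $v\to\infty$. Since
$\Phi_1(v)=\int_0^\tau[1-e^{-v(\tau-s)}]S(s)\,ds$, we have $\Phi_1'>0$.

We can make $R$ oscillate as often as we wish. Start with $\Sigma=t$ and one
point where $R>0.9$. Suppose that $R$ is alternately above $0.9$ and below
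$0.8$ at finitely many points, the last value being above $0.9$. Add the term
$2\Sigma(\tau)(t/\tau)^q$ to $\Sigma$. As the integer $q$ grows, its
contribution at each of these points tends to zero. For $v=q/\tau$, on the
other hand, $A_v$ averages over a delay $\tau s/q$ with weight $e^{-s}$, and
$(1-s/q)^q\to e^{-s}$. In the limit each filter thus halves the new term and
leaves the old terms unchanged, so that
\begin{equation}
R(q/\tau)\to\frac{1+2/4}{1+2/2}=\frac34 .
\end{equation}
For large $q$ this gives a further point with $R<0.8$, and beyond it there is
another with $R>0.9$.

After $m$ such steps, a small perturbation makes all coefficients of $S$
positive up to its degree. The function $R$ is analytic and nonconstant, so it
has a regular value $\kappa\in(0.8,0.9)$. We thus have distinct numbers
$v^{(1)},\dots,v^{(m)}$ with
\begin{equation}
R(v^{(j)})=\kappa,\qquad R'(v^{(j)})\ne0 . \label{roots}
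\end{equation}

\subsubsection{Finite chains}

Consider a particle that hops among positions $\xi_i$, to the left at rate
$l_i$ and to the right at rate $r_i$. Its conditional moments evolve with the
generator
\begin{equation}
(Qf)_i=l_i(f_{i-1}-f_i)+r_i(f_{i+1}-f_i).
\end{equation}
Let $n=\deg S+2$. Take the sites $-n\le i\le n$, with both end sites
absorbing. Write the first and second conditional moments from site $i$ as
$\alpha_ia_i(t)$ and $\beta_iw_i(t)$. The positions, the scale factors
$\alpha_i,\beta_i$ and the interior rates depend on a small $\epsilon>0$ as
follows:
\begin{equation*}
\begin{array}{c|ccccc}
 &\xi_i&\alpha_i&\beta_i&l_i&r_i\\ \hline
i\le-2&-\epsilon^{i}&-\epsilon^{i}&\epsilon^{-3n-1-i}&\epsilon\ell_i&\epsilon\rho_i\\
i=-1&-\epsilon&-\epsilon^{-1}&\epsilon^{-3n}&\epsilon\ell_{-1}&v_-\\
i=0&0&-1&\epsilon^{-3n}&\epsilon\ell_0&\epsilon\rho_0\\
i=1&\epsilon&-1&\epsilon^{-3n-1}&v_+&\epsilon^{3n+3}\rho_1\\
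i\ge2&\epsilon^{-3n-i}&\xi_i&\xi_i^2&\ell_i&\epsilon^2\rho_i
\end{array}
\end{equation*}
There are two free parameters and two data, $a_i(\tau)$ and $w_i(\tau)$, per
interior site. The equations for $a_i,w_i$ and their initial values are
polynomial in $\epsilon$. At $\epsilon=0$ the equations become
\begin{equation}
\begin{array}{lll}
\dot a_i=\ell_ia_{i-1},&\dot w_i=\rho_iw_{i+1}&(-n<i\le-2),\\
\dot a_{-1}=\ell_{-1}a_{-2}-v_-a_{-1},\quad&\dot w_{-1}=v_-(w_0-w_{-1}),\quad&\\
\dot a_0=\ell_0a_{-1},&\dot w_0=\rho_0w_1,&\\
\dot a_1=v_+(a_0-a_1),&\dot w_1=\rho_1w_2-v_+w_1,&\\
\dot a_i=-\ell_ia_i,&\dot w_i=\rho_iw_{i+1}-\ell_iw_i&(2\le i<n).
\end{array} \label{limit}
\end{equation}
Initially $a_i=1$ for $|i|\ge2$ and $w_i=1$ for $i\ge2$, and all other
variables vanish. The variables at $i=\pm n$ are constant. Thus the mean
carries a signal from the left across the three central sites, while the
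second moment carries one from the right.

Set $\ell_i=0$ for $i\ge2$. Then
$w_2=\sum_{j=0}^{n-2}\rho_2\cdots\rho_{j+1}t^j/j!$, and we choose
$\rho_2,\dots,\rho_{n-1}>0$ so that $w_2=S$. With $\ell_{-i}=\rho_i$ for
$i\ge2$ we also have $a_{-2}=S$. The central equations now give
\begin{equation}
\frac{w_{-1}(\tau)}{w_0(\tau)}=\frac{\Phi_2(v_-,v_+)}{\Phi_1(v_+)},\qquad
\frac{a_1(\tau)}{a_0(\tau)}=\frac{\Phi_2(v_-,v_+)}{\Phi_1(v_-)} .
\label{ratios}
\end{equation}
Take $v_-=v_+=v^{(j)}$, so that both ratios equal $\kappa$. Each of the
remaining data,
\begin{equation}
a_{-1},\ a_0,\ w_1,\ w_0,\ w_{-2},\ w_{-3},\dots,w_{-n+1}, \label{rest}
\end{equation}
is its own parameter $\ell_i$ or $\rho_i$ times a positive factor already
fixed by the preceding choices. We choose these parameters to make all the
data in the list equal to $1$. The resulting $m$ parameter sets have
identical data.

The Jacobian of the data with respect to the parameters is invertible at each
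of them. Indeed, consider a variation that leaves the data unchanged to first
order. The data $a_i(\tau)=e^{-\ell_i\tau}$ fix $\ell_i$ for $i\ge2$. Next,
$w_{n-1},\dots,w_2$ fix $\rho_{n-1},\dots,\rho_2$ in turn, and
$a_{-n+1},\dots,a_{-2}$ fix $\ell_{-n+1},\dots,\ell_{-2}$. Both signals are
therefore unchanged. The quotient of the two ratios in Eq.~(\ref{ratios}),
together with $\Phi_1'>0$, shows that $v_-$ and $v_+$ vary equally. Their
common variation vanishes by Eq.~(\ref{roots}). The list (\ref{rest}) then
fixes the other parameters.

We apply the implicit function theorem twice. First, still at $\epsilon=0$,
we lower the common target values of $a_i(\tau)$, $2\le i<n$, slightly below
$1$. This makes the corresponding $\ell_i$ positive. Then we pass to a small
$\epsilon>0$. We obtain $m$ different chains on the same positions, with
positive interior rates, equal first and second conditional moments at time
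$\tau$, and invertible Jacobians. From now on $\epsilon$ is fixed.

\subsubsection{Confined infinite chains}

Continue the positions to $i\in\mathbb Z$ with unit spacing. For $|i|\ge n$
select a neighbor $i^*$: the outer one if $|i|=n$, and the inner one if
$|i|>n$. Call the other neighbor $i'$. Let the rates from $i$ to $i^*$ and to
$i'$ be $\mu^2b_i$ and $\mu^3b_i'$. As data at these sites we use
\begin{equation}
\mu^{-2}\left\langle(x(\tau)-\xi_i)(\xi_{i^*}-\xi_i)\right\rangle_i,\qquad
\mu^{-3}\left\langle f_i(x(\tau))\right\rangle_i , \label{tail}
\end{equation}
where $f_i(x)=(x-\xi_i)(x-\xi_{i^*})$ and the subscript on an average is the
starting site.

Expand $e^{\tau Q}$ as a sum over paths. The terms of order $q$ are bounded by
$K^qq^2/q!$, uniformly in $i$. Every term of the first average contains a
factor $\mu^2$. A path that contributes to the second must leave
$\{i,i^*\}$. It does so either by the step $i\to i'$, which costs $\mu^3$, or
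through $i^*$, which costs at least $\mu^4$. Hence the data, including those
at $|i|<n$, depend analytically on $\mu$ and on the parameters in the space
$\ell^\infty$ of bounded sequences, even at $\mu=0$.

At $\mu=0$ the data at $|i|<n$ are those of the finite chain. The quantities
(\ref{tail}) reduce to $\tau b_i$ and $J_ib_i'$, where
$J_i=\int_0^\tau\langle f_i(x(t))\rangle_{i'}\,dt$. We have $J_i=2\tau$ for
$|i|>n$. Also $J_{\pm n}>0$, because $f_i$ is nonnegative at all sites and
positive at $i'$. The Jacobian is thus block triangular and invertible on
$\ell^\infty$. We prescribe the value $1$ for all the quantities (\ref{tail}),
apply the implicit function theorem, and fix a small $\mu>0$.

To state the outcome, write $p=(l_i,r_i)_{i\in\mathbb Z}$ and
\begin{equation}
\mathcal D_i(p)=\left(\langle x(\tau)-\xi_i\rangle_i,\
\langle[x(\tau)-\xi_i]^2\rangle_i\right).
\end{equation}
We have found $m$ different rate sequences, bounded above and away from zero,
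such that:

(i) the analytic map $\mathcal D:\ell^\infty\to\ell^\infty$ takes the same
value at all of them;

(ii) its derivative $\mathcal D'$ is invertible at each of them;

(iii) $r_i/l_{i+1}\le1/4$ and $l_{-i}/r_{-i-1}\le1/4$ for $i>n$.

\subsubsection{From sites to wells}

Let $U_i(p)$ be the vector of the first two conditional moments from site $i$
at time $\tau$. Denote its common value for the $m$ chains by
$U_i=(y_i,g_i)$. Since the rates and spacings are bounded, so are
$y_i-\xi_i$ and $g_i-y_i^2$.

The points $U_i$ form a convex polygon. By the Karlin-McGregor
theorem~\cite{karlin}, a minor of $e^{\tau Q}$ is the probability that
independent copies of the chain move between the corresponding ordered sets of
sites without meeting. All minors are therefore nonnegative. The principal
minors of sizes two and three are bounded below by the probability that no
copy jumps. Apply the Cauchy-Binet formula to the products of $e^{\tau Q}$
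with the matrices of rows $(1,\xi_j)$ and $(1,\xi_j,\xi_j^2)$, whose maximal
minors are positive Vandermonde determinants. If $\gamma_i$ is the slope from
$U_i$ to $U_{i+1}$, this gives the lower bounds in
\begin{equation}
c\le y_{i+1}-y_i\le K,\qquad
c\le\Delta_i\equiv\gamma_i-\gamma_{i-1}\le K,\qquad
|\gamma_i-2y_i|\le K . \label{polygon}
\end{equation}
The upper bounds follow from the boundedness of $y_i-\xi_i$ and $g_i-y_i^2$.

Let $G_0(y)$ be the function whose graph is the polygon. For a smooth, even
probability density $\varphi_\delta$ supported in $[-\delta,\delta]$, put
\begin{equation}
G=(1-\delta)\,G_0*\varphi_\delta+\delta y^2,\qquad
G''=2\delta+(1-\delta)\sum_i\Delta_i\varphi_\delta(y-y_i).
\end{equation}
We call $|y-y_i|\le\delta$ well $i$, and the interval between wells $i$ and
$i+1$ gap $i$. Uniformly, $G-G_0=O(\delta)$, and $G'=\gamma_i+O(\delta)$ on
gap $i$. Both $G-y^2$ and $G'-2y$ are bounded. Fix also a smooth function
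$X(y)$ with bounded derivatives, $X'\ge c$ and $X(y_i)=\xi_i$.

Let $p^0$ be any one of the $m$ rate sequences. We will construct a diffusion
$Y$ for which
\begin{equation}
\mathbf u(t,y)\equiv\left\langle\left(X(Y_t),X(Y_t)^2\right)\right\rangle_y
\quad\text{satisfies}\quad \mathbf u(\tau,y)=(y,G(y)). \label{goal}
\end{equation}
The process $x=X(Y)$ then has finite-time coefficients that do not depend on
the choice of $p^0$.

For a planar vector $B$ put $|B|_y=|B_1|+|B_2-2yB_1|$, so that
$|B|_{y'}\le(1+2|y-y'|)|B|_y$. For a vector field put
$\|Z\|=\sup_y|Z(y)|_y$. Let $\mathcal I$ denote linear interpolation between
the nodes $y_i$, and let $Z^0=\mathcal I(Q_{p^0}U)$, where $Q_p$ is the
generator with rates $p$. Our unknown is a pair $(p,Z)$, with $Z$ locally
Lipschitz, in the set
\begin{equation}
\mathcal K=\left\{\|p-p^0\|_\infty\le\eta,\quad\|Z-Z^0\|\le\eta_0,\quad
\|Z'\|\le M\right\}.
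\end{equation}
We will choose first $\eta_0$, then $\eta\le\eta_0$ and $M$, and finally
$\delta$. The constants $K$ and $c$ do not depend on these four numbers. The
symbol $o(1)$ refers to $\delta\to0$. All estimates are uniform over
$\mathcal K$ and over the sites.

Let $\chi_i$ be the translate to $y_i$ of a smooth cutoff with values in
$[0,1]$, equal to $1$ on well $i$ and to $0$ for $|y-y_i|\ge2\delta$. Define
\begin{equation}
F=Z+\sum_i\chi_i\left[(Q_pU)_i-Z(y_i)\right],\qquad N=F_2-G'F_1,\qquad
\mathcal L=F_1\partial_y+\frac{N}{G''}\,\partial_{yy}. \label{gen}
\end{equation}
This operator is built so that $\mathcal L(y,G)=F$.

To see that $N>0$, consider the affine function
$N_i(\gamma)=(Q_pU)_{i,2}-\gamma\,(Q_pU)_{i,1}$. Its values at the two
adjacent slopes are
\begin{equation}
N_i(\gamma_{i-1})=r_i(y_{i+1}-y_i)\Delta_i,\qquad
N_i(\gamma_i)=l_i(y_i-y_{i-1})\Delta_i , \label{Npm}
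\end{equation}
and these are bounded away from zero. At each $y$, $Z^0_2-G'Z^0_1$ lies within
$O(\delta)$ of a convex combination of such values, taken at $p=p^0$. Since
$\|F-Z^0\|\le K\eta_0$, we can fix $\eta_0$ so that $c\le N\le K$ for all
small $\delta$. For each such $\delta$, $\mathcal L$ is uniformly elliptic
with bounded Lipschitz coefficients. We let $Y$ be the diffusion that it
generates.

Write $\mathcal L=P^{-1}\partial_y\,\sigma^{-1}\partial_y$, where
\begin{equation}
\sigma=\exp\left(-\int^y\frac{F_1G''}{N}\right),\qquad P=\frac{G''}{N\sigma}.
\end{equation}
Here $P$ is the unnormalized stationary density. When working on an interval
of bounded length, we normalize $\sigma$ to be $1$ at one of its points. There
$c\le\sigma\le K$, and the mass $P_i=\int P$ of each well lies between $c$ and
$K$. Gap $i$ has mass $O(\delta)$, and on it $\sigma$ equals a constant
$\sigma_i$ up to $O(\delta)$.

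In well $i$ we have $|F-(Q_pU)_i|_y=o(1)$. Using $\gamma=G'$ as the variable,
$d\ln\sigma/d\gamma=N_i'/N_i+o(1)$ and $P\,dy=d\gamma/(N\sigma)$. Hence
\begin{equation}
\sigma=\sigma_{i-1}\frac{N_i(\gamma)}{N_i(\gamma_{i-1})}+o(1),\qquad
P_i=\frac{\Delta_i}{\sigma_{i-1}N_i(\gamma_i)}+o(1).
\end{equation}
With $s_i=\int_{y_i}^{y_{i+1}}\sigma$, Eq.~(\ref{Npm}) now yields
\begin{equation}
\frac1{P_is_i}=r_i+o(1),\qquad\frac1{P_is_{i-1}}=l_i+o(1). \label{rates}
\end{equation}
So $P_{i+1}/P_i=r_i/l_{i+1}+o(1)$. By (iii), $P$ decays exponentially in both
directions, and $Y$ is stationary.

\subsubsection{The narrow-well limit}

Fix a starting point $y$, and choose $K$ so that
$H(y')=G(y')-2yy'+y^2+K\ge1+(y'-y)^2$. Then
$\mathcal LH=F_2-2yF_1\le KH$, which gives
$\langle(Y_t-y)^2\rangle_y\le K$ for $t\le2\tau$. Fix a site $j$, let
$f(x)=(x-\xi_j)^k$ with $k=1$ or $2$, and put
$u(t,y)=\langle f(X(Y_t))\rangle_y$. It follows that $|u|\le K\Omega$, where
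$\Omega(y)=1+(y-y_j)^2$.

By standard parabolic theory~\cite{friedman}, $u$ and all its time derivatives
are classical solutions of $u_t=\mathcal Lu$ for $t>0$. We need bounds that
are uniform in $\delta$ and $M$. We claim that, for each $t_0\in(0,\tau)$,
\begin{equation}
|u_t|+|u_{tt}|+|u_y|+|u_{ty}|\le K(t_0)\,\Omega
\qquad(t_0\le t\le\tau). \label{smooth}
\end{equation}

To prove this on the cell $[y_i,y_{i+1}]$, work on
$[a,b]=[y_{i-10},y_{i+11}]$ and rescale $u$ so that $|u|\le1$ there for
$t\le2\tau$. For real $\omega$, let $\psi=\psi_b$ solve
$\mathcal L\psi=\mathrm i\omega\psi$ with $\psi(a)=0$ and $\psi(b)=1$. Then
\begin{equation}
\frac{\bar\psi\psi'}{\sigma}(y)=\int_a^y\frac{|\psi'|^2}{\sigma}
+\mathrm i\omega\int_a^y|\psi|^2P .
\end{equation}
The real part shows that $|\psi|$ increases, so $|\psi|\le1$. Let $y'$ be the
left end of a well, and $y''$ the right end of the next gap. The imaginary
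part gives $|\psi'|\ge c|\omega||\psi(y')|^2/|\psi(y'')|$ on that gap. Insert
this in the real part and integrate over the gap to obtain
$|\psi(y'')|^4\ge c\,\omega^2|\psi(y')|^4$. Eight successive wells give
$|\psi_b|\le K(1+|\omega|)^{-4}$ on the central cell. The same bounds hold for
the solution $\psi_a$ with the endpoints exchanged.

Multiply the boundary values $u(t,a)$ and $u(t,b)$ by a smooth cutoff in time,
with values in $[0,1]$, supported in $(0,2\tau)$ and equal to $1$ on
$[t_0/2,\tau]$. Call the products $h_a,h_b$. In terms of their Fourier
transforms, the function
\begin{equation}
u^*=\frac1{2\pi}\int e^{\mathrm i\omega t}
\left(\hat h_a\psi_a+\hat h_b\psi_b\right)d\omega
\end{equation}
solves $u^*_t=\mathcal Lu^*$ with boundary values $h_a,h_b$. Since
$|\hat h_a|,|\hat h_b|\le2\tau$, both $u^*_t$ and $u^*_{tt}$ are bounded by
$K$ on the central cell.

By Plancherel's identity, $\int|u^*|^2dt\le K$ at every $y\in[a,b]$. So at
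some time $t_1\in[t_0/2,3t_0/4]$, the norm of $u-u^*$ in $L^2([a,b],P)$ is at
most $K(t_0)$. From $t_1$ to $\tau$ this difference vanishes at $a$ and $b$.
The spectral theorem for the Dirichlet problem then bounds its first three
time derivatives in $L^2([a,b],P)$ for $t\ge t_0$. Any function $h$ that
vanishes at both ends satisfies
$\sup|h|\le(\int_a^b\sigma)(\int_a^b|\mathcal Lh|P)$. This gives the bounds on
$u_t$ and $u_{tt}$. Those on $u_y$ and $u_{ty}$ follow from the mean value
theorem and the identities $(u_y/\sigma)_y=Pu_t$ and
$(u_{ty}/\sigma)_y=Pu_{tt}$. This proves Eq.~(\ref{smooth}).

We now compare $Y$ with the chain. Let $\theta_i$ equal $1$ at $y_i$, vanish
outside $(y_{i-1},y_{i+1})$, and be affine in $\int^y\sigma$ on each of the
two cells. Integration by parts gives the exact identity
\begin{equation}
\frac d{dt}\int\theta_iuP=\frac{u(t,y_{i+1})-u(t,y_i)}{s_i}
+\frac{u(t,y_{i-1})-u(t,y_i)}{s_{i-1}} . \label{hat}
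\end{equation}
The weight $\theta_iP$ has total mass $P_i+O(\delta)$, of which only
$O(\delta)$ lies outside well $i$. Let $\bar u_i(t)$ be the average of $u$
with this weight, and let $\Omega_i=\Omega(y_i)$. Then
$\bar u_i(0)=f(\xi_i)+o(1)\Omega_i$. For $t\ge t_0$, Eq.~(\ref{smooth}) shows
that $\bar u_i$ and $d\bar u_i/dt$ differ from $u(t,y_i)$ and $u_t(t,y_i)$ by
$o(1)\Omega_i$.

By Eqs.~(\ref{rates}) and (\ref{hat}), the components of
$d\bar u/dt-Q_p\bar u$ are therefore $o(1)\Omega_i$ for $t\ge t_0$. They are
at most $K\Omega_i$ for all $t\le\tau$. The operator $Q_p$ is bounded in the
norm $\sup_i|\cdot|/\Omega_i$, uniformly in $j$. Use variation of constants,
and let first $\delta\to0$ and then $t_0\to0$. We obtain
\begin{equation}
u(\tau,y_i)=(e^{\tau Q_p}f)_i+o(1)\Omega_i,\qquad
u_t(\tau,y_i)=(Q_pe^{\tau Q_p}f)_i+o(1)\Omega_i .
\end{equation}
On gap $i$, $u_{ty}/\sigma$ varies by $O(\delta)\Omega_i$, so
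$u_t(\tau,\cdot)$ is affine there up to $o(1)\Omega_i$. Taking $j$ adjacent to
the point considered, we conclude that at time $\tau$
\begin{gather}
|\mathbf u(\tau,y)-U_i(p)|_y=o(1)\quad\text{for }|y-y_i|\le2\delta,
\label{app1}\\
\|\mathbf u_t-\mathcal I(Q_pU(p))\|=o(1),\qquad\|\mathbf u_{ty}\|\le K .
\label{app2}
\end{gather}
We fix $M$ larger than this last constant and than $\|(Z^0)'\|$.

\subsubsection{Exact matching}

Let $E(y)=\mathbf u(\tau,y)-(y,G(y))$ be the mismatch in Eq.~(\ref{goal}). We
sample it on the inner side of each well, at $z_i=y_i-2\delta$ for $i\ge1$ and
at $z_i=y_i+2\delta$ for $i\le0$. By Eq.~(\ref{app1}),
\begin{equation}
\mathcal E_i\equiv\left(E_1,\;E_2-2\xi_iE_1\right)(z_i)
=\mathcal D_i(p)-\mathcal D_i(p^0)+o(1).
\end{equation}
Using (ii), define
\begin{equation}
\mathcal T(p,Z)=\left(p-\mathcal D'(p^0)^{-1}\mathcal E,\;
\mathbf u_t(\tau,\cdot)\right).
\end{equation}
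Updating a coefficient from the final time derivative is a standard device in
final-state problems (see, e.g., Ref.~\cite{cen}). Chains, regarded as
diffusions whose mass is concentrated at points, were used for a related
existence problem in Ref.~\cite{ekstrom}. Here the first component of
$\mathcal T$ holds the diffusion near the selected chain.

That component lies within $K\eta^2+o(1)$ of $p^0$. By Eq.~(\ref{app2}), the
second component lies within $K\eta+o(1)$ of $Z^0$, and its derivative has
norm at most $M$. Choosing $\eta$ and then $\delta$ small, we get
$\mathcal T(\mathcal K)\subset\mathcal K$.

The set $\mathcal K$ is nonempty and convex. It is compact for coordinatewise
convergence of $p$ and locally uniform convergence of $Z$. The map
$\mathcal T$ is continuous in this topology. Indeed, at fixed $\delta$ the
coefficients of $\mathcal L$ converge locally uniformly, with common bounds
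and Lipschitz constants, so $\mathbf u$ converges pointwise. The bounds on
$u_{tt}$ and $u_{ty}$ then give locally uniform convergence of
$\mathbf u_t(\tau,\cdot)$. Moreover, the path expansion shows that
$\mathcal D'(p^0)$ is a norm limit of band matrices. It is therefore the
adjoint of a bounded operator on $\ell^1$, and so is its inverse. That inverse
thus preserves bounded coordinatewise convergence.

By the Schauder-Tychonoff theorem, $\mathcal T$ has a fixed point. There
$E(z_i)=0$ for every $i$, and $Z=\mathbf u_t(\tau,\cdot)$. From
Eq.~(\ref{gen}),
\begin{equation}
\mathcal LE=Z-F=\sum_iB_i\chi_i
\end{equation}
with constant vectors $B_i$. On $[z_0,z_1]$ the right side vanishes, and so do
the boundary values of $E$. Hence $E\equiv0$ there. If $E\equiv0$ on
$[z_0,z_i]$ for some $i\ge1$, then
\begin{equation}
0=E(z_{i+1})=B_i\int_{z_i}^{z_{i+1}}dy\,\sigma(y)\int_{z_i}^y\chi_iP .
\end{equation}
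The integral is positive, so $B_i=0$ and $E\equiv0$ up to $z_{i+1}$. The same
induction runs to the left. Thus Eq.~(\ref{goal}) holds on the whole line, and
$F=\mathbf u_t(\tau,\cdot)$.

The coefficients are smooth. If all the functions
$\partial_t^q\mathbf u(\tau,\cdot)$ are of class $C^k$, then so are $F$ and
the coefficients of $\mathcal L$. The equations
$\mathcal L\partial_t^q\mathbf u=\partial_t^{q+1}\mathbf u$ then show that all
these functions are of class $C^{k+2}$. The process $x=X(Y)$ therefore obeys
Eq.~(\ref{sde}) with
\begin{equation}
D_1=\mathcal LX,\qquad D_2=X'^2N/G'' ,
\end{equation}
evaluated at $y=X^{-1}(x)$. These functions are smooth and bounded, and
$\inf D_2>0$.

Finally, use the same $\eta$, $\delta$ and $X$ for all $m$ chains, with $\eta$
so small that the $m$ balls $\|p-p^0\|_\infty\le\eta$ are disjoint. By
Eq.~(\ref{goal}), the $m$ processes share $\tilde D_1$ and $\tilde D_2$. They
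are different, because $\mathcal L$ determines $F(y_i)=(Q_pU)_i$, and hence
determines $p$ through Eq.~(\ref{Npm}). This proves Result 2.

\section{Final remarks}

Whether finite-time KM coefficients identify a process depends on the class of
models admitted. For nonlinear polynomial drifts with additive noise they
always do. The proof shows that the conditional mean fixes $V$ and $C\tau$
separately. A longer sampling interval changes only $C\tau$, while a stronger
noise also rescales $V$. The two effects, which look alike near the
independence limit~\cite{source}, are thus never exactly the same. This
statement concerns exact coefficients. It rests on analytic continuation and
gives no bound on the amplification of statistical errors.

For general smooth coefficients, identification can fail even with unlimited
data. Each process in Result 2 reproduces the same $\tilde D_1$ and
$\tilde D_2$ with zero residual. A perfect parameter-free fit at one sampling
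interval therefore does not certify the model. Our examples involve widely
separated scales, and we do not claim that the ambiguity is typical.

The missing information lies in the higher coefficients. For bounded $D_1$ and
$D_2$ the increments have sub-Gaussian tails, so the whole sequence
$\tilde D_k$ determines the transition density, and hence the stationary
process~\cite{hst}. Any two of our examples thus differ in some $\tilde D_k$
with $k\ge3$. These coefficients, usually examined to test the diffusion
hypothesis, can also be needed to choose among diffusions. Whether a fixed
finite number of them always suffices remains open.

\begin{thebibliography}{99}

\bibitem{risken} H. Risken, \emph{The Fokker-Planck Equation} (Springer,
Berlin, 1984).

\bibitem{riera} C. Anteneodo and R. Riera, Phys. Rev. E \textbf{80}, 031103
(2009).

\bibitem{source} C. Anteneodo and S. M. Duarte Queir\'os, Phys. Rev. E
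\textbf{82}, 041122 (2010); arXiv:1010.0854.

\bibitem{lade} S. J. Lade, Phys. Lett. A \textbf{373}, 3705 (2009).

\bibitem{gorjao} L. Rydin Gorj\~ao \emph{et al.}, \emph{Arbitrary-order
finite-time corrections for the Kramers-Moyal operator}, arXiv:2104.12813.

\bibitem{honisch} C. Honisch and R. Friedrich, \emph{Estimation of
Kramers-Moyal coefficients at low sampling rates}, arXiv:1102.5264.

\bibitem{callaham} J. L. Callaham \emph{et al.}, \emph{Nonlinear stochastic
modeling with Langevin regression}, arXiv:2009.01006.

\bibitem{hst} L. P. Hansen, J. A. Scheinkman and N. Touzi, J. Econometrics
\textbf{86}, 1 (1998).

\bibitem{ghr} E. Gobet, M. Hoffmann and M. Rei\ss, Ann. Statist. \textbf{32},
2223 (2004).

\bibitem{cristofol} M. Cristofol and L. Roques, \emph{Simultaneous
determination of the drift and diffusion coefficients in stochastic
differential equations}, arXiv:1702.06859.

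\bibitem{isakov} V. Isakov, Comm. Pure Appl. Math. \textbf{44}, 185 (1991).

\bibitem{prilepko} A. I. Prilepko and A. B. Kostin, Russian Acad. Sci. Sb.
Math. \textbf{75}, 473 (1993).

\bibitem{cen} D. Cen, W. Zhang and Z. Zhang, \emph{An efficient iteration
method to reconstruct the drift term from the final measurement},
arXiv:2510.10940.

\bibitem{triki} F. Triki, \emph{Coefficient identification in parabolic
equations with final data}, arXiv:2005.05193.

\bibitem{kostin} A. B. Kostin, Zh. Vychisl. Mat. Mat. Fiz. \textbf{54}, 779
(2014).

\bibitem{karlin} S. Karlin and J. McGregor, Pacific J. Math. \textbf{9}, 1141
(1959).

\bibitem{friedman} A. Friedman, \emph{Partial Differential Equations of
Parabolic Type} (Prentice-Hall, Englewood Cliffs, 1964).

\bibitem{ekstrom} E. Ekstr\"om, D. Hobson, S. Janson and J. Tysk, \emph{Can
time-homogeneous diffusions produce any distribution?}, arXiv:1103.4371.

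\end{thebibliography}

\end{document}
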